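\documentclass[a4paper,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath}
\title{CUBE TILINGS, GAPS AND STABLE RIGIDITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{pr}{\sc Proposition}
\newtheorem{lemat}[pr]{\sc Lemma}
\newtheorem{tw}[pr]{\sc Theorem}
\newtheorem{wn}[pr]{\sc Corollary}
\newtheorem{uw}{\rm REMARK}
\newenvironment{uwa}{\begin{uw} \rm}{\end{uw}}
\def\proof{\noindent \textit{Proof.\,\,\,}}
\def\qed{\hfill$\square$\medskip}
\def\zet{\mathbb{Z}}
\def\er{\mathbb{R}}
\def\ce{\mathbb{C}}
\begin{document}
\maketitle

\begin{abstract}
Kisielewicz and Przes{\l}awski proved that a cube tiling splits into two parts, neither of which covers a translate of the cube other than its own members. We show that the parts can be chosen so that a translate which is nearly covered is nearly a member, and we find the size of the gaps that can be tolerated. For $2\zet^d$-periodic tilings, $d\ge3$, it is exactly $2^{-d}$. For non-periodic tilings two parts may tolerate no gaps at all. Three parts always tolerate gaps smaller than $1/(6d)$, and the order $1/d$ is optimal. Estimates of the uncovered volume are given as well.
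\end{abstract}

\section{Introduction}
Let $I=[0,1)^d$ and $S\subset\er^d$. The family $I+S$ is a \textit{packing} if its cubes are pairwise disjoint, and a \textit{tiling} if they also cover $\er^d$. The union of this family is denoted by $I+S$ too. A decomposition of $S$ into two parts is \textit{induced} if any $s,t\in S$ with $s-t\in\zet^d$ lie in the same part exactly when $s-t$ has an even sum of coordinates. Confirming the rigidity conjecture of Lagarias and Shor \cite{LS}, Kisielewicz and Przes{\l}awski \cite{KP1} proved the \textit{chess-board theorem}: if $I+T$ is a $2\zet^d$-periodic tiling and $T^+$, $T^-$ is an induced decomposition, then a cube $I+u$ can miss $I+T^+$ only if $u\in T^-$.

In \cite{KP2} they extended this result to packings. Call a vector \textit{odd} if it belongs to $\{-1,0,1\}^d$ and has an odd number of non-zero coordinates. Their \textit{rigidity theorem} \cite[Theorem 1]{KP2} states that if $I+P$ is a packing and no two elements of $P$ differ by an odd vector, then $P$ is \textit{rough}, that is, $I+u\subseteq I+P$ implies $u\in P$. Rigid systems of boxes were later applied by Kisielewicz \cite{K} to Keller's conjecture in dimension seven.

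These theorems concern cubes that are covered completely. Our subject is a cube that is covered up to small gaps. Let $\|\cdot\|$ be the maximum norm and $\delta_P(u)=\inf_{s\in P}\|u-s\|$. The \textit{gap} $g_P(u)$ is the supremum of the edge lengths of open axis-parallel cubes contained in $(I+u)\setminus(I+P)$; it is $0$ if there are none. A cube inside $I+u$ whose edge exceeds $\|u-s\|$ meets $I+s$, so $g_P(u)\le\delta_P(u)$. For $\rho>0$, we call $P$ $\rho$-\textit{rough} if
$$
g_P(u)\ge\min\{\rho,\delta_P(u)\}\qquad\text{for every $u\in\er^d$.}
$$
Thus, as soon as the gap is smaller than $\rho$, it is equal to the distance from $u$ to $P$. For packings, the case $g_P(u)=0$ gives roughness. The problem is to determine how large $\rho$ can be.

In Section \ref{cuts} we solve it for periodic tilings (Theorem \ref{two}). Every $2\zet^d$-periodic tiling has an induced decomposition into two $2^{-d}$-rough parts. For $d\ge3$ no larger number will do, even if arbitrary decompositions are admitted. Without periodicity there may be no decomposition into two $\rho$-rough parts for any $\rho>0$.

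In Section \ref{tolerance} we prove a sharp stable form of the rigidity theorem for subsets of a tiling. It shows that a third part changes the answer completely: every cube tiling of $\er^d$, periodic or not, splits into three $1/(6d)$-rough parts (Theorem \ref{three}).

In Section \ref{windings} a homological argument shows that the order $1/d$ cannot be improved (Theorem \ref{optimal}).

In the last section gaps are measured by volume. The best constant for two parts of a $2\zet^d$-periodic tiling is again exponential in $d$ (Theorem \ref{voltwo}), and three parts give a uniform estimate for all packings (Corollary \ref{volthree}).

\section{Near twins}
\label{twins}
Let $0\le\eta<1$. We call $s,t\in\er^d$ $\eta$-\textit{twins} if there is an $i\in[d]$ such that $|s_i-t_i|=1$ and $|s_j-t_j|\le\eta$ for all $j\ne i$. All our upper bounds on $\rho$ come from the following observation.

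\begin{lemat}
\label{near}
If $I+P$ is a packing, $P$ is $\rho$-rough and $P$ contains $\eta$-twins, then $\rho\le\eta/2$.
\end{lemat}

\proof Let $u$ be the midpoint of the twins $s$, $t$. Then $\|u-s\|=1/2$. Distinct elements of $P$ are at distance at least $1$, so $\delta_P(u)=1/2$. The cubes $I+s$ and $I+t$ cover $u+(\eta/2,1-\eta/2)^d$, and this set meets every cube in $I+u$ of edge greater than $\eta/2$. Hence $\min\{\rho,1/2\}\le g_P(u)\le\eta/2<1/2$.\qed

\section{Cuts}
\label{cuts}
Let $I+S$ be a packing and $z\in\er^d$. Each cube $I+s$ contains exactly one point $z+a$ with $a\in\zet^d$. We put $s$ into $S^+_z$ if $a_1+\cdots+a_d$ is even, and into $S^-_z$ otherwise. This decomposition is induced. We call it the \textit{cut} at $z$.

\begin{lemat}
\label{segment}
Let $P$ be one of the sets $S_z^+$, $S_z^-$, let $u\notin P$, and let $p$ be the point of $z+\zet^d$ lying in $I+u$. If $p\in I+P$, then for some $i$ the line $p+\er e_i$ contains a segment of length at least $\delta_P(u)$ which lies in $(I+u)\setminus(I+P)$. If $I+S$ is a tiling, then this segment lies in a single cube of the tiling.
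\end{lemat}

\proof Let $p\in I+s$, where $s\in P$, and choose $i$ with $|s_i-u_i|=\|s-u\|$. The part of the line $p+\er e_i$ lying in $(I+u)\setminus(I+s)$ is a segment of length $|s_i-u_i|\ge\delta_P(u)$. Suppose that its point $p+\theta e_i$ belongs to $I+t$, where $t\in S$. The cube $I+t$ meets the line in a half-open unit segment, so it contains $p+le_i$ for an integer $l$ with $|l-\theta|<1$. We have $|\theta|<1$, and $l\neq0$ as $t\ne s$. Therefore $l=\pm1$ and $t\notin P$. In a tiling, the cube that follows $I+s$ on the line contains the whole segment, because the latter is shorter than $1$.\qed

\begin{pr}
\label{residues}
Let $I+S$ be a packing. Suppose that for each $j\in[d]$ the numbers $s_j$, $s\in S$, take at most $n$ values modulo $1$. Then there is a $z$ such that $S^+_z$ and $S^-_z$ are $1/(2n)$-rough.
\end{pr}

\proof Let $\rho=1/(2n)$. For each $j$, the residues of the $s_j$ leave a free open arc of length at least $1/n$ in $\er/\zet$. Let $z_j$ represent its midpoint. If $x_j\in z_j+\zet$, then changing $x_j$ by less than $\rho$ has no effect on whether $x$ belongs to any given cube of the packing.

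Let $P$, $u$, $p$ be as in Lemma \ref{segment}. Each interval
$$
A_j=(p_j-\rho,p_j+\rho)\cap[u_j,u_j+1)
$$
has length at least $\rho$. If $p\notin I+P$, then the box $A_1\times\cdots\times A_d$ misses $I+P$. Otherwise, we replace $A_i$ by the projection of the segment given by the lemma, and the resulting box misses $I+P$. In both cases $g_P(u)\ge\min\{\rho,\delta_P(u)\}$.\qed

\begin{tw}[stable chess-board decomposition]
\label{two}
Let $m$ be a positive even integer and $\rho=\frac12m^{1-d}$. If $I+T$ is an $m\zet^d$-periodic tiling, then $T$ has an induced decomposition into two $\rho$-rough parts. For every $d\ge3$ there is such a tiling for which $T$ has no decomposition whatever into two $\rho'$-rough parts with $\rho'>\rho$.
\end{tw}

\proof Let $n=m^{d-1}$ and $j\in[d]$. The cubes meeting a line parallel to $e_j$ divide it into unit segments, so their $j$-th coordinates are congruent modulo $1$. Every cube meets one of the lines $a+\er e_j$, $a\in\zet^d$, and there are $n$ such lines modulo $m\zet^d$. The first assertion now follows from Proposition \ref{residues}.

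Let $d\ge3$. The grid graph on $\{0,\ldots,m-1\}^{d-1}$ contains a spanning $m\times m^{d-2}$ grid. As $m$ is even, it has a Hamiltonian cycle $b^0,\ldots,b^{n-1}$. Put
$$
T=\bigcup_{l=0}^{n-1}\,(b^l+m\zet^{d-1})\times(l/n+\zet).
$$
Then $I+T$ is an $m\zet^d$-periodic tiling made of columns. In the cyclic sequence
\begin{equation}
\label{cycle}
(b^0,0),\ \left(b^1,\tfrac1n\right),\ \ldots,\ \left(b^{n-1},\tfrac{n-1}n\right),\ (b^0,1)
\end{equation}
any two neighbours are $1/n$-twins. The number of terms is odd, so in every decomposition of $T$ into two parts some two neighbours fall into the same part. By Lemma \ref{near}, $\rho'\le1/(2n)=\rho$.\qed

The case $m=2$ is that of \cite{KP1}, and there the optimal constant is $2^{-d}$.

\begin{uwa}
\label{screw}
Periodicity is essential. Regard $\zet^2$ as a subset of $\ce$, let $\arg0=0$, and put
$$
T=\{(b,v)\in\zet^2\times\er\colon v\equiv(\arg b)/2\pi \pmod 1\}.
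$$
Going once around the boundary of $[-R,R]^2$, where $R$ is a positive integer, and then one step down a column, we obtain a cycle of $8R+1$ elements of $T$ in which neighbours are $1/(2\pi R)$-twins. Since $R$ is arbitrary, $T$ does not split into two $\rho$-rough parts for any $\rho>0$. The same holds for $T\times\zet^{d-3}$.
\end{uwa}

\section{Rigidity with tolerance}
\label{tolerance}
Let $0<\eta\le1$. We say that $P\subset\er^d$ is $\eta$-\textit{even} if $\|s-t-o\|\ge\eta$ for all $s,t\in P$ and all odd vectors $o$. The next lemma, and the idea of applying it to a cube displaced in a maximal set of directions, come from the second proof of the rigidity theorem in \cite{KP2}.

\begin{lemat}
\label{vertex}
Let $I+T$ be a tiling of $\er^k$, $k\ge1$, and let $p$ be a vertex of $I+s$, $s\in T$. Then there is a $t\in T$ such that $p$ is a vertex of $I+t$ and $t-s$ is odd.
\end{lemat}

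\proof Give the point $p+\alpha\sigma$, where $\sigma\in\{-1,1\}^k$, the weight $\sigma_1\cdots\sigma_k$. For small $\alpha>0$, the total weight in a cube $I+t$ of the tiling is a product of $k$ factors. The $j$-th factor is $1$ if $t_j=p_j$, it is $-1$ if $t_j=p_j-1$, and it is $0$ otherwise. All the weights add up to zero, so some cube has the weight opposite to that of $I+s$.\qed

\begin{tw}[stable rigidity]
\label{stable}
If $I+T$ is a tiling, then every $\eta$-even set $P\subseteq T$ is $\eta/2$-rough.
\end{tw}

\proof It suffices to estimate the gap at $u=0$, and we may assume that $\rho:=\min\{\eta/2,\delta_P(0)\}$ is positive. Call $t\in T$ \textit{thick} if $\|t\|\le1-\rho$. For such $t$, all edges of the box $I\cap(I+t)$ have length at least $\rho$. So we need a thick element outside $P$. Suppose that there is none.

Thick elements exist, since $\rho\le1/2$ and some cube contains the centre of $I$. Let $J(t)=\{j\colon|t_j|\ge\rho\}$, and choose a thick $s$ for which $J:=J(s)$ is maximal under inclusion. As $s\in P$, we have $\|s\|\ge\rho$, so $J\ne\emptyset$.

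Consider the flat $L=\{x\colon x_j=1/2\text{ for all }j\notin J\}$. The sections of the cubes that meet $L$ form a cube tiling of $\er^J$, and $I+s$ is among these cubes. For $j\in J$, let $p_j$ be the fractional part of $s_j$; then $\rho\le p_j\le1-\rho$. Lemma \ref{vertex}, applied to the vertex $(p_j)_{j\in J}$, gives a $t\in T$ such that $I+t$ meets $L$, $t_j\in\{p_j,p_j-1\}$ for $j\in J$, and $(t_j-s_j)_{j\in J}$ is odd.

We have $\rho\le|t_j|\le1-\rho$ for $j\in J$, and $|t_j|\le1/2$ for $j\notin J$. Thus $t$ is thick, whence $t\in P$, and $J(t)=J$ by maximality. Consequently $|t_j-s_j|<2\rho\le\eta$ for $j\notin J$. So $t-s$ is at distance less than $\eta$ from an odd vector, a contradiction.\qed

For $d\ge2$ and $\eta\le1/2$ the constant is sharp: the set $\{0,e_1+\eta e_2\}$ is $\eta$-even, extends to a tiling, and consists of $\eta$-twins. Theorem \ref{stable} also contains the chess-board theorem for every induced decomposition of a $2\zet^d$-periodic tiling. Indeed, the differences within one part form finitely many cosets of $2\zet^d$ and include no odd vector, so both parts are $\eta$-even for some $\eta>0$.

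With three parts, $\eta$ can be made independent of the tiling. For $l=0,1,2$, let
$$
H_l=\left\{x\in\er^d\colon x_1+\cdots+x_d\in\left[\tfrac{2l}3,\tfrac{2l+2}3\right)+2\zet\right\}.
$$
These sets partition $\er^d$. If $s,t\in H_l$, then the sum of coordinates of $s-t$ is at distance less than $2/3$ from an even integer, hence more than $1/3$ from every odd integer. It follows that each $H_l$ is $1/(3d)$-even. By Theorem \ref{stable}, we obtain

\begin{tw}[three parts]
\label{three}
For every tiling $I+T$ of $\er^d$, the sets $T\cap H_0$, $T\cap H_1$, $T\cap H_2$ are $1/(6d)$-rough.
\end{tw}

By Remark \ref{screw}, the number of parts is the least possible when $d\ge3$.

\section{Windings}
\label{windings}
To show that Theorem \ref{three} has the right order, we need a tiling whose graph of $\eta$-twins is not $3$-colourable for some $\eta$ of order $1/d$. We use the winding number of a $3$-colouring, a standard tool in the colouring of quadrangulations (cf.\ \cite{Y}).

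Let a graph be properly coloured by elements of $\zet_3$. Assign to each directed edge the number $1$ or $-1$ according as the colour increases or decreases by $1$ along it. The \textit{increment} of a walk is the sum of these numbers. For a closed walk it is divisible by $3$, has the parity of the length, and does not exceed the length in absolute value. In particular, it vanishes on $4$-cycles. It therefore vanishes on all closed walks in any subgraph that is a Cartesian product of paths, as the cycles of such a product are generated by its $4$-cycles.

\begin{tw}
\label{optimal}
For every $d\ge54$ there is a tiling $I+T$ of $\er^d$ such that if $T$ splits into three $\rho$-rough parts, then $\rho<1/(d-53)$.
\end{tw}

\proof Put
$$
R=\lfloor(d-6)/12\rfloor\ge4,\qquad k=4R+1,\qquad\eta=\frac1{2\pi(R-3)}.
$$
Then $3k+3\le d$ and $R-3\ge(d-53)/12$, so $\eta/2<1/(d-53)$. We construct a tiling of $\er^{3k+3}$ in which every $3$-colouring gives the same colour to a pair of $\eta$-twins. By Lemma \ref{near}, its product with the standard tiling of the remaining coordinates is as required.

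Write the points of $\er^{2k+3}$ as $(x,y,l)\in\ce^k\times\ce\times\er$. Let $\sigma^1,\ldots,\sigma^{2^k}$ be all the elements of $\{-1,1\}^k$. For $j\in[k]$ and $l\in[2^k]$, define
$$
f_j(x,y,l)=\begin{cases}x_j+y&\text{if $\sigma^l_j=1$,}\\ x_j+\bar y&\text{if $\sigma^l_j=-1$.}\end{cases}
$$
Put also $f_j(x,0,l)=x_j$ for all real $l$. For $l\in[2^k]$, let
$$
U_l=\{(x,y,l)\colon|f_j(x,y,l)|\ge R\text{ for all }j\in[k]\}.
$$
Let $Q\subset\ce$ be the boundary of the square $[-R,R]^2$, run counterclockwise. The set $U_l$ contains the following closed lattice walks, each of length $8R$:
\begin{itemize}
\item $\gamma^l_j$, on which $x_j$ runs through $Q$, while $y=0$ and $x_i=R$ for $i\ne j$;
\item $\beta^l$, on which $y$ runs through $Q$, while $x=0$.
\end{itemize}
The mapping $(f_1,\ldots,f_k,y)$ is a homeomorphism of $U_l$ onto $\{\zeta\in\ce\colon|\zeta|\ge R\}^k\times\ce$. Hence the homology class of a loop in $U_l$ is determined by the winding numbers of $f_1,\ldots,f_k$ about $0$. They form the vector $e_j$ for $\gamma_j^l$, and $\sigma^l$ for $\beta^l$. Thus, in the integral homology of $U_l$,
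\begin{equation}
\label{homology}
[\beta^l]=\sum_{j=1}^k\sigma^l_j[\gamma^l_j].
\end{equation}

Let $B$ be the cubical complex made of the following cells and their faces. For each $l\in[2^k]$, take all closed unit lattice cubes of the hyperplane $\ce^{k+1}\times\{l\}$ that meet $U_l$. For each $j$ and $l<2^k$, take the unit squares forming the cylinder between $\gamma^l_j$ and $\gamma_j^{l+1}$. Then (\ref{homology}) holds in $B$, and the class of $\gamma_j^l$ in $B$ does not depend on $l$.

The functions $f_j$ are continuous on $B$. They vary by at most $2\sqrt2$ on a cell, so $|f_j|\ge R-3$ on $B$. Therefore
$$
\varphi=\frac1{2\pi}(\arg f_1,\ldots,\arg f_k)\colon B\to\er^k/\zet^k
$$
is continuous. Along an edge of $B$, each $f_j$ traces a segment of length at most $1$, so each coordinate of $\varphi$ changes by at most $\eta$. Put $\varphi=0$ at the lattice points outside $B$, and let
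$$
T=\{(b,v)\in\zet^{2k+3}\times\er^k\colon v\equiv\varphi(b)\pmod{\zet^k}\}.
$$
Clearly, $I+T$ is a tiling.

Define a graph $G$ on the points $(b,v)\in T$ with $b\in B$. Its \textit{vertical} edges join $(b,v)$ to $(b,v\pm e_j)$. A \textit{horizontal} edge joins $(b,v)$ to the point reached when $b$ moves along an edge of $B$ and $v$ varies continuously subject to $v\equiv\varphi(b)$. The ends of every edge are $\eta$-twins. It remains to show that $G$ has no proper $3$-colouring. Suppose that it has one.

For each vertex $b$ of $B$ fix a vertex $\tilde b$ of $G$ over it. For a directed edge $bb'$ of $B$, let $w(bb')$ be the increment of a walk from $\tilde b$ to $\tilde b'$ in the part of $G$ lying over this edge. That part is a copy of the grid $\zet^k\times\{0,1\}$, so $w(bb')$ does not depend on the walk, and $w(b'b)=-w(bb')$. On a square of $B$ the mapping $\varphi$ lifts continuously to $\er^k$, so the part of $G$ over the square is a copy of $\zet^k\times\{0,1\}^2$. Hence $w$ sums to zero around each square. Consequently, the sum $w(\gamma)$ of $w$ along a closed walk $\gamma$ in $B$ depends only, and additively, on the homology class of $\gamma$. Moreover, $w(\gamma)$ equals the increment of any closed walk in $G$ whose horizontal edges project successively onto the edges of $\gamma$. To see this, insert in each fibre a detour to $\tilde b$ and back.

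The horizontal lift of $\gamma_j^l$ is closed by a single vertical edge, which gives a closed walk of odd length $8R+1$. So $w_j:=w(\gamma^l_j)$ is an odd multiple of $3$, and it is independent of $l$. Choose $l$ so that $\sigma_j^l$ is the sign of $w_j$ for every $j$. By (\ref{homology}),
$$
w(\beta^l)=|w_1|+\cdots+|w_k|\ge3k.
$$
On the other hand, the horizontal lift of $\beta^l$ is closed by $k$ vertical edges. Therefore $w(\beta^l)\le8R+k=3k-2$, a contradiction.\qed

\section{Volumes}
\label{volumes}
Let $V_P(u)$ be the volume of $(I+u)\setminus(I+P)$. The inequality $V_P\ge g_P^d$ turns the preceding results into volume estimates, but weak ones. We now give estimates that are linear in $\delta_P(u)$.

\begin{tw}
\label{voltwo}
Every $2\zet^d$-periodic tiling $I+T$ has an induced decomposition such that both parts $P$ satisfy
\begin{equation}
\label{linear}
V_P(u)\ge c\min\{1,\delta_P(u)\}\qquad\text{for every $u\in\er^d$,}
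\end{equation}
with $c=30^{-d}$. For $d\ge3$ there is such a tiling for which no decomposition into two parts satisfies {\rm(\ref{linear})} with $c>2^{1-d}$.
\end{tw}

\proof Let $\langle\alpha\rangle$ be the distance from $\alpha$ to $\zet$, and let $\pi_z(t)=\prod_j\langle t_j-z_j\rangle$. For fixed $t$, the mean value of $(2^d\pi_z(t))^{-2/3}$ over $z\in I$ is $(\int_0^1x^{-2/3}dx)^d=3^d$. The set $T$ has $2^d$ elements modulo $2\zet^d$, so for some $z$ the sum of the corresponding $2^d$ quantities is at most $6^d$. For this $z$ and all $t\in T$,
$$
\pi_z(t)\ge(2\cdot6^{3/2})^{-d}>30^{-d}.
$$
Take the cut at $z$, and let $P$, $u$, $p$ be as in Lemma \ref{segment}. If $p_j\in[t_j,t_j+1)$, then $[t_j,t_j+1)\cap[u_j,u_j+1)$ reaches from $p_j$ to an end of the first interval, so its length is at least $\langle t_j-z_j\rangle$. If $p\notin I+P$, then the cube $I+t$ containing $p$ gives $V_P(u)\ge\pi_z(t)$. Otherwise, the cube $I+t$ containing the segment from the lemma gives
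$$
V_P(u)\ge\delta_P(u)\prod_{j\ne i}\langle t_j-z_j\rangle\ge\delta_P(u)\pi_z(t).
$$

For the second assertion, take the tiling from the proof of Theorem \ref{two} with $m=2$. Some part $P$ contains two neighbours in (\ref{cycle}). They differ by a vector $\pm e_i$ together with a shift by at most $2^{1-d}$ in one other coordinate. At their midpoint, $\delta_P=1/2$ and $V_P\le2^{-d}$.\qed

The last theorem holds for all packings. It is deduced from the rigidity theorem of \cite{KP2} by averaging over grids.

\begin{tw}
\label{volpack}
Let $\eta=1/N$, where $N\ge2$ is an integer. If $I+P$ is a packing and $P$ is $\eta$-even, then for every $u\in\er^d$
$$
V_P(u)\ge\eta^{d-1}\min\{\eta,\delta_P(u)\}.
$$
For every $\delta\in(0,\eta]$ there are $P$ and $u$ with $\delta_P(u)=\delta$ for which equality holds.
\end{tw}

\proof For $\tau\in[0,\eta)^d$, let $\Gamma_\tau=\tau+\eta\zet^d$, and let $r(s)$ be the point of $\Gamma_\tau$ in $s+[0,\eta)^d$. The cube $I+r(s)$ is the union of the cells $q+[0,\eta)^d$ with $q\in\Gamma_\tau\cap(I+s)$. Hence $I+r(P)$ is a packing. Since $r(s)-r(t)$ is at distance less than $\eta$ from $s-t$, no two elements of $r(P)$ differ by an odd vector. So $r(P)$ is rough. It follows that if $r(u)\notin r(P)$, then $\Gamma_\tau$ meets $(I+u)\setminus(I+P)$. The integral over $\tau$ of the number of points in this intersection equals $V_P(u)$. Thus $V_P(u)$ is at least the measure of the set of those $\tau$ for which $r(u)\notin r(P)$.

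The equality $r(s)=r(u)$ requires $\|s-u\|<\eta\le1/2$, which holds for at most one $s\in P$. If there is no such $s$, then $V_P(u)\ge\eta^d$. If there is one, then $\|s-u\|=\delta_P(u)$ and
$$
V_P(u)\ge\eta^d-\prod_{j=1}^d(\eta-|s_j-u_j|)\ge\eta^{d-1}\delta_P(u).
$$

For the case of equality, put $\alpha_1=\delta$ and $\alpha_2=\cdots=\alpha_d=\eta$. Let $P$ consist of the vectors
$$
s^i=(\alpha_1-1,\ldots,\alpha_{i-1}-1,\alpha_i,0,\ldots,0),\qquad i\in[d].
$$
For $i<j$, the vectors $s^i$ and $s^j$ differ by $1$ in the $i$-th coordinate and by $\eta$ in the $j$-th one. So $I+P$ is a packing and $P$ is $\eta$-even. Finally, $\delta_P(0)=\delta$ and $I\setminus(I+P)=[0,\alpha_1)\times\cdots\times[0,\alpha_d)$.\qed

\begin{wn}
\label{volthree}
For every packing $I+S$, each of the three parts $P=S\cap H_l$ satisfies
$$
V_P(u)\ge(3d)^{1-d}\min\{1/(3d),\delta_P(u)\}\qquad\text{for every $u\in\er^d$.}
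$$
\end{wn}

Some constants remain undetermined. Theorems \ref{three} and \ref{optimal} are asymptotically a factor of $6$ apart, and Theorem \ref{voltwo} does not identify the base of the exponential. Also, the proof of Theorem \ref{three} uses the cubes outside $P$, so it leaves the following open.

\medskip
\noindent{\sc Question.} Is there a $c>0$ such that every cube packing of $\er^d$, for every $d$, splits into three $c/d$-rough parts?

\end{document}
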